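\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bF{\mathbb{F}}
\newcommand\bP{\mathbb{P}}
\newcommand\fo{\mathfrak{o}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sK{\mathcal{K}}
\newcommand\sM{\mathcal{M}}
\newcommand\sO{\mathcal{O}}
\newcommand\sS{\mathcal{S}}
\newcommand\sT{\mathcal{T}}
\newcommand\sY{\mathcal{Y}}
\DeclareMathOperator{\ch}{ch}
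\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Quantum Frobenius and Richardson cells]{Quantum Frobenius and the positivity conjecture for Richardson cells in codimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Fan--Guo--Xiong conjectured that the Chern-Schwartz-MacPherson class of a Richardson cell is a nonnegative sum of Schubert classes. We prove this in codimension at most three, for every Richardson cell in every flag variety $G/P$. The proof lifts the Frobenius direct image of the structure sheaf to a noncommutative algebra in characteristic zero. This algebra has no zero divisors, which forces it to be semistable on generic Schubert sections, and Bogomolov's inequality then gives the sign. As an application, surfaces that are generic intersections of Schubert cells in $G/B$ satisfy the sharp logarithmic Chern number inequality $\bar c_1^2\leq 2\bar c_2$.
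\end{abstract}

\maketitle

\section{Introduction}
Fix a simply connected complex semisimple group $G$, opposite Borel subgroups $B$ and $B^-$ meeting in a maximal torus $T$, and a parabolic subgroup $P\supset B$. Write $W$ for the Weyl group and $W^P$ for the set of shortest representatives of $W/W_P$. In $X=G/P$ we have the Schubert cells $X_v^\circ=BvP/P$ and the opposite cells $X^{u\circ}=B^-uP/P$, with closures $X_v$ and $X^u$. For $u\leq v$ in $W^P$, the \emph{Richardson cell}
\[
R_{u,v}^\circ=X_v^\circ\cap X^{u\circ}
\]
is smooth and irreducible of dimension $\ell(v)-\ell(u)$. We expand its Chern-Schwartz-MacPherson (CSM) class as
\[
c_{SM}(R_{u,v}^\circ)=\sum_{w\in W^P}c_{u,v}^w\,[X_w]\in H_*(X,\bZ),
\]
and call $\ell(v)-\ell(u)-\ell(w)$ the \emph{codimension} of the coefficient $c_{u,v}^w$. The following conjecture is due to Kumar \cite[Conjecture B]{Kumar} and, in type $A$, to Fan, Guo and Xiong \cite[Section 9]{FGX}. They state it for $G/B$, which implies the general case.

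\begin{conj}[Positivity for Richardson cells]\label{conj}
$c_{u,v}^w\geq 0$ for all $u,v,w$.
\end{conj}

\begin{rmk}
By the intersection formula of \cite{Sch17} and the orthogonality relations of \cite{AMSS}, the same integers govern multiplication by a Schubert class in the CSM basis:
\[
[X^w]\cdot c_{SM}(X_v^\circ)=\sum_u c_{u,v}^w\,c_{SM}(X_u^\circ).
\]
\end{rmk}

The analogous positivity for a single Schubert cell was proved by Huh \cite{Huh} for Grassmannians and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general. Kumar observed that Conjecture \ref{conj} determines the sign of the Euler characteristic of a generic intersection of three Schubert cells. Sch\"urmann, Simpson and Wang \cite{SSW} established that sign by a generic vanishing theorem, leaving Conjecture \ref{conj} open. In type $A$, the Pieri rule of \cite{FGX} settles the coefficients for which $w$ is Grassmannian of hook shape. The whole type $A$ case would have followed from the Fomin--Kirillov nonnegativity conjecture, but that conjecture has been disproved \cite{FKc}.

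The coefficients of codimension zero are the ordinary Schubert structure constants. On $G/B$, those of odd codimension vanish \cite[Theorem A]{Kumar}. The first new inequalities therefore occur in codimension two. We prove all of them.

\begin{theorem}[Positivity in codimension at most three]\label{thm_main}
For every $G/P$ and all $u,v,w\in W^P$ with $\ell(v)-\ell(u)-\ell(w)\leq 3$, we have $c_{u,v}^w\geq 0$.
\end{theorem}

We do not prove Conjecture \ref{conj} in codimension four or more.

Theorem \ref{thm_main} also gives a quantitative form of the main application of \cite{SSW} in dimension two. Let $\rho\in H^2(G/B)$ be the ample class with $2\rho=c_1(T_{G/B})$.

\begin{theorem}\label{thm_BMY}
Let $Y\subset G/B$ be an intersection of $n\geq 2$ generic translates of Schubert cells, of dimension $d\geq 2$. Let $c_{SM}(Y)_{d-2}$ be the component of $c_{SM}(Y)$ of complex dimension $d-2$. Then
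\[
c_{SM}(Y)_{d-2}-\frac{(n-2)^2}{2}\,\rho^2\cap[\overline Y]
\]
is a nonnegative combination of Schubert classes. In particular, if $d=2$, then
\begin{equation}\label{eq_BMY}
\chi(Y)\geq \frac{(n-2)^2}{2}\int_{\overline Y}\rho^2 .
\end{equation}
\end{theorem}

In terms of logarithmic Chern numbers, \eqref{eq_BMY} reads $\bar c_1^2\leq 2\bar c_2$. For these surfaces \cite{SSW} gives $\bar c_2\geq 0$, and the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Miy84} gives $\bar c_1^2\leq 3\bar c_2$. The constant $2$ is optimal (Example \ref{ex_sharp}).

The proof of Theorem \ref{thm_main} combines Lusztig's quantum Frobenius homomorphism with the following form of Bogomolov's inequality. Given divisors $D_1,\dots,D_m$ and a prime $p$, we identify $b\in\bZ^m$ with $\sum_j b_jD_j$ and put
\begin{equation}\label{eq_eps}
\varepsilon=\prod_{j=1}^m\Big(\frac1p\sum_{i=0}^{p-1}e^{-iD_j/p}\Big).
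\end{equation}

\begin{prop}[Bogomolov inequality for filtered domains]\label{prop_Bog}
Let $k$ be a field of characteristic zero containing the $p$-th roots of unity. Let $S$ be a smooth projective integral surface over $k$, let $H$ be an ample divisor, and let $D_1+\dots+D_m$ be a simple normal crossing divisor. Let $Q$ be a $k(S)$-algebra of finite dimension $N$ without zero divisors. Suppose that $\sA_b\subset Q$, for $b\in\bZ^m$, are coherent $\sO_S$-submodules of rank $N$ such that
\begin{equation}\label{eq_filt}
\begin{gathered}
1\in\sA_0,\qquad \sA_b\sA_{b'}\subset\sA_{b+b'},\qquad \sA_{b+pc}=\sO_S(c)\sA_b,\\
\sA_b\subset\sA_{b'}\quad\text{if } b\leq b'.
\end{gathered}
\end{equation}
Write
\[
\ch(\sA_b)\,e^{-b/p}=N\varepsilon+\Delta_b+\eta_b,\qquad \Delta_b\in N^1(S)_\bQ,\quad \eta_b\in\bQ .
\]
Then, with sums taken over $b\in\{0,\dots,p-1\}^m$:
\begin{enumerate}
\item $\sum_b\Delta_b\cdot H\leq 0$;
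\item if all $\Delta_b$ vanish, then $\sum_b\eta_b\leq 0$.
\end{enumerate}
\end{prop}

\noindent\textbf{Conventions.} Algebras are associative and unital, but need not be commutative. In a simple normal crossing (snc) divisor $\sum D_j$, each $D_j$ is smooth, and may be empty or disconnected. Inequalities and round-downs of vectors are taken coordinatewise. Characteristic classes on a surface $S$ over $k$ are taken in $\bQ\oplus N^1(S)_\bQ\oplus\bQ$, with degrees measured over $k$. Semistability means slope semistability. It is unaffected by extension of $k$, so $S$ need not be geometrically connected.

\section{Motivation of Theorem \ref{thm_main}}
A Richardson cell in $G/B$ has an snc compactification $(Z,D)$ with $K_Z+D=0$, and its CSM class is the direct image of the Chern class of $\sE=T_Z(-\log D)$. A coefficient of codimension two is thus the degree of $c_2(\sE)$ on a surface $S$ cut out by a generic Schubert variety. Miyaoka's theorem \cite{Miy87} and its logarithmic variants (see \cite{RT}) give such inequalities when $S$ is a complete intersection of ample divisors. Bogomolov inequalities for more general classes are studied in \cite{PRT}. For Schubert sections, however, stability on the ambient variety is not enough.

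\begin{ex}
The tautological subbundle on the Grassmannian $Gr(2,4)$ is stable. On the Schubert plane of subspaces containing a fixed line, and on each of its translates, it splits as $\sO\oplus\sO(-1)$. So its discriminant $4c_2-c_1^2$ has degree $-1$ there.
\end{ex}

We therefore replace $\sE$ by a sheaf whose semistability survives restriction. In characteristic $p$, the Frobenius direct image $F_*\sO_Z$ has a natural filtration along $D$. Once this filtration is taken into account, its first Chern class vanishes and its second Chern class is a positive multiple of $c_2(\sE)$. On a toric variety, $F_*\sO_Z$ lifts to a commutative algebra in characteristic zero. On a Richardson variety, the quantum group at a $p$-th root of unity provides a noncommutative lift. Its generic fibre is a division algebra, and remains one over the function field of the universal Schubert section. A maximal destabilizing subsheaf would have square zero, so there is none.

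Several ingredients are known. That rank one modules over a division algebra are automatically stable is a basic idea in the work of Artin--de Jong \cite{AdJ}, Hoffmann--Stuhler \cite{HS} and Lieblich \cite{Lie}. The proof of Proposition \ref{prop_Bog} combines this idea with the standard treatment of parabolic sheaves on Kawamata covers \cite{Bis,IS}. Kumar and Littelmann \cite{KL} used the quantum Frobenius as a characteristic zero substitute for the Frobenius of flag varieties, and quantized coordinate rings of Schubert varieties are treated in \cite{Jos}. What we add is the use of these algebras to control restriction to Schubert sections.

\begin{question}
Is there an inequality for the higher Chern classes of these algebras that implies Conjecture \ref{conj} in every codimension?
\end{question}

\section{Proof of Theorem \ref{thm_main}}
Until the last paragraph of this section, $X=G/B$. We fix $u\leq v$ and $w$, put $R^\circ=R_{u,v}^\circ$ and $d=\dim R^\circ$, and assume that $\ell(w)=d-2$.

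\subsection{A logarithmic resolution}\label{ss_res}
Let $\theta_v\colon Z_v\to X_v$ be a Bott--Samelson resolution. It is $B$-equivariant and an isomorphism over $X_v^\circ$. The complement $\partial Z_v$ of $X_v^\circ$ is an snc divisor, and
\begin{equation}\label{eq_can}
c_1\big(T_{Z_v}(-\log\partial Z_v)\big)=\theta_v^*\rho
\end{equation}
in the Picard group \cite[Section 2.2]{BK}. The same holds for the $B^-$-equivariant resolution $\theta^u\colon Z^u\to X^u$. As in \cite{Bri}, we consider
\[
\varphi\colon Z=Z_v\times_X Z^u\longrightarrow X .
\]
Since $BB^-$ is dense in $G$, Kleiman's theorem \cite{Kle} shows that every stratum of $Z_v$ is transversal over $X$ to every stratum of $Z^u$. So $Z$ is smooth and projective. The preimages $D_1,\dots,D_m$ of the components of $\partial Z_v$ and $\partial Z^u$ form an snc divisor $D$ with complement $R^\circ$. For $\sE=T_Z(-\log D)$, transversality gives an exact sequence of bundles on $Z$
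\begin{equation}\label{eq_seq}
0\to\sE\to T_{Z_v}(-\log\partial Z_v)\oplus T_{Z^u}(-\log\partial Z^u)\to T_X\to 0 .
\end{equation}
By \eqref{eq_can}, $\det\sE$ is trivial. By \cite{Alu}, $c_{SM}(R^\circ)=\varphi_*(c(\sE)\cap[Z])$, and hence
\begin{equation}\label{eq_coeff}
c_{u,v}^w=\int_Z c_2(\sE)\cdot\varphi^*[X^w].
\end{equation}

For a dominant weight $\lambda$, let $L_\lambda$ be the line bundle on $X$ whose space of sections is dual to the Weyl module $V(\lambda)$. Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights, and set $\varpi_{r+i}=\varpi_i$. For $i\leq r$, let $s_i$ and $s_{r+i}$ be the sections of $L_{\varpi_i}$ dual to the extremal vectors of weights $v\varpi_i$ and $u\varpi_i$. On $X_v$, the sections $s_1,\dots,s_r$ are $B$-eigenvectors, and their product vanishes exactly on $X_v\setminus X_v^\circ$. The other $r$ sections behave in the same way on $X^u$. Thus the divisor of $s_i$ on $Z$ is given by a vector $E_i\in\bZ^m$, for $1\leq i\leq 2r$.

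Let $Z'\subset Z$ be the open set lying over the cells $R^\circ_{u',v'}$ with $\ell(v')\geq\ell(v)-2$ and $\ell(u')\leq\ell(u)+2$. Then $\dim\varphi(Z\setminus Z')\leq d-3$.

\begin{lemma}\label{lem_gen}
Let $z\in Z'$, and choose sections $t_i$ of $L_{\varpi_i}$ that do not vanish at $\varphi(z)$. Then $\Omega_Z^1(\log D)$ is generated at $z$ by $\varphi^*\Omega_X^1$ and the forms $d\log(s_i/t_i)$, $1\leq i\leq 2r$.
\end{lemma}

\begin{proof}
Modulo $\varphi^*\Omega_X^1$, these forms do not depend on the $t_i$. By the dual of \eqref{eq_seq} and by symmetry, it suffices to prove the following. The sheaf $\Omega^1_{Z_v}(\log\partial Z_v)$ is generated by $\theta_v^*\Omega_X^1$ and the forms with $i\leq r$, over every cell $X_{v'}^\circ\subset X_v$ with $\delta=\ell(v)-\ell(v')\leq 2$. The subsheaf they generate is $B$-stable, so we only need to consider points over $v'B$.

Let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$, and let $U'=U\cap v'U^-v'^{-1}$. The action identifies $U'\times X^{v'\circ}$ with the open set $v'B^-B/B$. The preimage of this open set in $Z_v$ is therefore $U'\times\Sigma$, where $\Sigma=\theta_v^{-1}(X^{v'\circ})$ is a smooth irreducible $T$-variety of dimension $\delta$. The boundary is $U'\times\partial\Sigma$. The summand $\Omega^1_{U'}$ comes from $X$, so it remains to generate $\Omega_\Sigma^1(\log\partial\Sigma)$.

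Take $t_i$ dual to the extremal vector of weight $v'\varpi_i$. Then $s_i/t_i$ is an invertible $T$-eigenfunction on $\Sigma\setminus\partial\Sigma$, of weight $v'\varpi_i-v\varpi_i$. The element $v'^{-1}v$ is a product of $\delta\leq2$ distinct reflections, so these weights span a space of dimension $\delta$. Hence every $T$-orbit in $\Sigma\setminus\partial\Sigma$ has dimension $\delta$, and there is only one. So $\Sigma$ is a smooth toric variety with toric boundary $\partial\Sigma$. Up to scalars, the $s_i/t_i$ are characters spanning a sublattice of finite index, and their logarithmic differentials generate $\Omega_\Sigma^1(\log\partial\Sigma)$.
\end{proof}

The generic Schubert sections of $Z$ are the fibres over $G$ of
\[
\sY=\{(z,g,y)\in Z\times G\times Z^w:\varphi(z)=g\,\theta^w(y)\}.
\]
The projection $\sY\to Z\times Z^w$ is a pullback of the map $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$. Hence $\sY\to Z$ is smooth with geometrically irreducible fibres. If $\sY\to G$ is not dominant, then $c_{u,v}^w=0$, so we assume that it is dominant. By Kleiman's theorem, its general fibre is a smooth surface that maps into $Z'$ and on which $D$ pulls back to an snc divisor.

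All these objects are defined over $\bQ$. Using the Chevalley model of $X$ over $\bZ$, we also form the finitely generated graded ring
\[
C=\bigoplus_\lambda C_\lambda=\Big(\bigoplus_{\lambda}H^0(X_\bZ,L_\lambda)\Big)\Big/\big(I(X_v)+I(X^u)\big).
\]
Put $\mathbf s=s_1\cdots s_{2r}$. Over $\bQ$, the degree zero part $C[\mathbf s^{-1}]_0$ is the coordinate ring of $R^\circ$. After inverting finitely many primes, we obtain integral models with the following properties.
\begin{enumerate}
\item[(a)] $Z$ and $Z^w$ are smooth and projective with geometrically integral fibres, $D$ is a relative snc divisor, $\det\sE$ is trivial, $\dv s_i=E_i$, and $Z\setminus D=\Spec C[\mathbf s^{-1}]_0$.
\item[(b)] Lemma \ref{lem_gen} holds in every fibre. Indeed, it asserts that a map from $\sO^{2r}$ to the cokernel of $\varphi^*\Omega_X^1\to\Omega_Z^1(\log D)$ is surjective on $Z'$.
\item[(c)] Over an open subscheme of $G$ that meets every fibre, $\sY\to G$ is smooth and surjective of relative dimension two, $\sY$ maps into $Z'$, and $D$ pulls back to a relative snc divisor.
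\end{enumerate}
Fix a prime $p\geq5$ that has not been inverted, and write $Z_0=Z_{\bF_p}$.

\subsection{Quantum Richardson varieties}
Let $\zeta$ be a primitive $p$-th root of unity, and put $\pi=1-\zeta$. The localization $\fo=\bZ[\zeta]_{(\pi)}$ is a discrete valuation ring with residue field $\bF_p$. Write $C_\fo=C\otimes\fo$.

\begin{lemma}\label{lem_q}
There are a graded $\fo$-algebra $A=\bigoplus_\lambda A_\lambda$, elements $\sigma_i\in A_{\varpi_i}$ for $1\leq i\leq 2r$, and an $\fo$-algebra homomorphism $\Fr\colon C_\fo\to A$ sending degree $\lambda$ to degree $p\lambda$, with the following properties.
\begin{enumerate}
\item The graded pieces of $A$ and $C_\fo$ are free of finite rank. Moreover $A/\pi A=C/pC$, and $\sigma_i$ reduces to $s_i$.
\item The image of $\Fr$ is central, and $\Fr$ reduces to the $p$-th power map of $C/pC$.
\item $\sigma_iA_\lambda=A_\lambda\sigma_i$, \ $\sigma_i\sigma_j\in\fo^\times\sigma_j\sigma_i$, \ and \ $\sigma_i^p\in\fo^\times\Fr(s_i)$.
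\item $A$ is a finitely generated $C_\fo$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf U$ be Lusztig's divided power form of the quantized enveloping algebra over $\bZ[q^{\pm1}]$, with the coproduct of \cite{Lus93}, and let $V_q(\lambda)$ be its Weyl modules. The maps $V_q(\lambda+\mu)\to V_q(\lambda)\otimes V_q(\mu)$ make $\bigoplus_\lambda V_q(\lambda)^*$ into an algebra, which specializes to $\bigoplus_\lambda H^0(X_\bZ,L_\lambda)$ at $q=1$. These maps send the extremal vector $e_{v(\lambda+\mu)}$ to $e_{v\lambda}\otimes e_{v\mu}$. Consequently the annihilators of the Demazure modules $\mathbf U^+e_{v\lambda}$ form a two-sided ideal. So do the annihilators of the opposite Demazure modules $\mathbf U^-e_{u\lambda}$.

By a theorem of Kashiwara, each of these Demazure modules is spanned over $\bZ[q^{\pm1}]$ by a subset of the canonical basis; see \cite[Sections 3.2 and 4]{Kas93} and \cite[Section 8.2]{Kas94}. Hence the quotient by the sum of the two ideals is free over $\bZ[q^{\pm1}]$, and it specializes to $C$ at $q=1$. Let $A$ be its specialization at $q=\zeta\in\fo$, and let the $\sigma_i$ be dual to the extremal vectors that define the $s_i$. Since $\zeta\equiv1$ modulo $\pi$, this proves (1).

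The quantum Frobenius is a Hopf algebra homomorphism from $\mathbf U_\zeta$ to the classical divided power algebra over $\fo$. It sends the $n$-th divided power of a Chevalley generator to the $(n/p)$-th divided power if $p$ divides $n$, and to zero otherwise. Modulo $\pi$ it induces the usual Frobenius; see \cite[Section 8]{Lus90}, \cite[Chapter 35]{Lus93} and \cite{KL}. The pullback $V(\lambda)^{\Fr}$ of a classical Weyl module is a quotient of $V_\zeta(p\lambda)$. The quotient maps are compatible with tensor products. They send extremal vectors to multiples of extremal vectors, and therefore Demazure modules into Demazure modules. Their duals define $\Fr\colon C_\fo\to A$, which reduces to the $p$-th power map. The coproduct formula for divided powers shows that the flip
\[
V_\zeta(\mu)\otimes V(\lambda)^{\Fr}\to V(\lambda)^{\Fr}\otimes V_\zeta(\mu)
\]
is $\mathbf U_\zeta$-linear. So the image of $\Fr$ is central (see also \cite[Section 6]{DL}). This proves (2).

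For (3), let $i\leq r$, and put $e=e_{v\varpi_i}$ and $e'=e_{v\lambda}$. Let $x\in\mathbf U^+$ have weight $\beta$. The component of $x(e\otimes e')$ in $e\otimes V_\zeta(\lambda)$ is $\zeta^{(\beta,v\varpi_i)}e\otimes xe'$. The component of $x(e'\otimes e)$ in $V_\zeta(\lambda)\otimes e$ is $xe'\otimes e$. Hence, for every weight vector $\xi\in A_\lambda$, the products $\sigma_i\xi$ and $\xi\sigma_i$ differ by a power of $\zeta$. For $i>r$, the same argument applies with $\mathbf U^-$. This gives the first two assertions. For the third, both $\sigma_i^p$ and $\Fr(s_i)$ lie in the same extremal weight space of $A_{p\varpi_i}$, which has rank one, and both reduce to $s_i^p\neq0$.

Finally, $C/pC$ is finite over its subring of $p$-th powers. Lift a finite set of homogeneous generators to $A$. Nakayama's lemma, applied in each degree, gives (4).
\end{proof}

\subsection{A noncommutative lift of Frobenius}\label{ss_lift}
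Let $\Lambda$ be the local ring of $G_\fo$ at the generic point of $G_{\bF_p}$. It is a discrete valuation ring with uniformizer $\pi$ and fraction field $k=\bQ(\zeta)(G)$. Set
\[
\sS=\sY\times_G\Spec\Lambda,\qquad \iota\colon\sS\to Z .
\]
By (c), $\sS$ is a smooth projective family of surfaces over $\Lambda$, and $\iota$ takes values in $Z'$. Its generic fibre $S$ and its special fibre $S_0$ are integral, because they are the generic fibres over $G$ of $\sY_{\bQ(\zeta)}$ and $\sY_{\bF_p}$. We keep the notation $D_j$ and $\sE$ for the pullbacks to $\sS$. By \eqref{eq_coeff},
\begin{equation}\label{eq_cS}
c_{u,v}^w=\int_Sc_2(\sE)=\int_{S_0}c_2(\sE).
\end{equation}

Let $K_0$ be the function field of $Z_0$, and let $K_1$ be that of $S_0$. Let $\sO_1$ be the local ring of $\sS$ at the generic point of $S_0$. It has fraction field $k(S)$, uniformizer $\pi$ and residue field $K_1$. Put
\[
C^\circ=C_\fo[\mathbf s^{-1}]_0,\quad A^\circ=A[\Fr(\mathbf s)^{-1}]_0,\quad Q^+=A^\circ\otimes_{C^\circ}\sO_1,\quad Q=Q^+[\pi^{-1}].
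\]
Here $C^\circ$ acts on $A^\circ$ through $\Fr$ and on $\sO_1$ through $\iota$. We write $F$ for the absolute Frobenius in characteristic $p$.

\begin{lemma}\label{lem_dom}
The $\sO_1$-module $Q^+$ is free of rank $p^d$, and $Q^+/\pi Q^+=F_*K_0\otimes_{K_0}K_1$. The $k(S)$-algebra $Q$ has dimension $p^d$ and has no zero divisors.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_q}, $A^\circ$ is finite over the noetherian ring $C^\circ$, and neither ring has $\pi$-torsion. By (a), the map $C^\circ\to A^\circ$ reduces modulo $\pi$ to the Frobenius of the domain $\sO(Z_0\setminus D)$. So $C^\circ_{(\pi)}$ is a discrete valuation ring with residue field $K_0$. The module $A^\circ_{(\pi)}$ is free over it with reduction $F_*K_0$, and therefore has rank $p^d$. The first assertion follows by base change.

Since $\sY_{\bF_p}\to Z_0$ is smooth, the extension $K_1/K_0$ is separable. The extension $F_*K_0/K_0$ is finite and purely inseparable, so $F_*K_0\otimes_{K_0}K_1$ is a field. Every nonzero element of $Q$ is a power of $\pi$ times an element of $Q^+$ with nonzero reduction. Hence a product of two nonzero elements is nonzero.
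\end{proof}

We now construct the filtration. For a dominant weight $\nu=\sum_{i\leq r}\nu_i\varpi_i$, put $s(\nu)=\prod_{i\leq r}s_i^{\nu_i}$. Call a pair $(\lambda,n)$, with $\lambda$ dominant and $n\in\bZ_{\geq0}^{2r}$, \emph{admissible} if $\lambda+\sum_i n_i\varpi_i=p\nu$ for some weight $\nu$. For such a pair, set
\[
M_{\lambda,n}=A_\lambda\,\sigma_1^{n_1}\cdots\sigma_{2r}^{n_{2r}}\,\Fr(s(\nu))^{-1}\subset A^\circ,\qquad
E_{\lambda,n}=\sum_{i\leq 2r}n_iE_i-p\sum_{i\leq r}\nu_iE_i .
\]
The reduction $\overline M_{\lambda,n}\subset K_0$ is contained in the space of sections of $\sO_{Z_0}(-E_{\lambda,n})$. For $b\in\bZ^m$, define
\[
\sA_b=\sum_{(\lambda,n)\text{ admissible}}\sO_\sS\big(\lfloor(b+E_{\lambda,n})/p\rfloor\big)\,M_{\lambda,n}\ \subset\ Q^+ .
\]

\begin{lemma}\label{lem_coh}
The $\sA_b$ are coherent $\sO_\sS$-modules, flat over $\Lambda$, and they satisfy \eqref{eq_filt} on $\sS$.
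\end{lemma}

\begin{proof}
Lemma \ref{lem_q}(2) and (3) give $M_{\lambda,n}M_{\lambda',n'}\subset M_{\lambda+\lambda',n+n'}$. The vector $E_{\lambda,n}$ is additive in $(\lambda,n)$, and the round-down is superadditive. So $\sA_b\sA_{b'}\subset\sA_{b+b'}$. The other parts of \eqref{eq_filt} follow directly from the definition. Flatness holds because $Q^+$ has no $\pi$-torsion.

For coherence, first replace $n_i$ by $n_i+p$. By Lemma \ref{lem_q}(3), this multiplies $M_{\lambda,n}$ by the rational function $f=s_i/s(\varpi_i)$. It also adds $p\dv f$ to $E_{\lambda,n}$, so the corresponding summand of $\sA_b$ does not change. Next, replace an element $a\in A_\lambda$ by $\Fr(c)a$, with $c\in C_\mu$. This multiplies the corresponding element of $M_{\lambda,n}$ by $c/s(\mu)$, which is a section of $\sO(\dv s(\mu))$. It also subtracts $p\dv s(\mu)$ from $E_{\lambda,n}$, so the new term is contained in the old one. Therefore $\sA_b$ is the sum of the terms with all $n_i<p$ and with $a$ in a finite set of homogeneous generators of $A$ over $C_\fo$.
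\end{proof}

Let $\sF_b=\iota^*F_*\sO_{Z_0}(b)$. This is a vector bundle of rank $p^d$ on $S_0$, with generic fibre $Q^+/\pi Q^+$.

\begin{lemma}\label{lem_surj}
Reduction modulo $\pi$ induces a surjection $\sA_b|_{S_0}\to\sF_b$ whose kernel $\sK_b$ is a torsion sheaf on $S_0$. In particular, $\sA_b$ has rank $p^d$.
\end{lemma}

\begin{proof}
Let $\sG_b\subset K_0$ be the sheaf on $Z_0$ additively generated by the products $f^pa$, where $(\lambda,n)$ is admissible, $a\in\overline M_{\lambda,n}$, and $f$ is a local section of $\sO_{Z_0}(\lfloor(b+E_{\lambda,n})/p\rfloor)$. It is a submodule of $F_*\sO_{Z_0}(b)$. The image of $\sA_b$ in $Q^+/\pi Q^+$ is the image of $\iota^*\sG_b$. We claim that
\begin{equation}\label{eq_claim}
\sG_b=\sO_{Z_0}(b)\quad\text{at every closed point }z\in Z'\cap Z_0 .
\end{equation}
This gives the surjection. It also shows, by Nakayama's lemma, that the stalk of $\sA_b$ at the generic point of $S_0$ is $Q^+$. So the kernel is torsion.

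To prove \eqref{eq_claim}, we pass to stalks at $z$ and write $\sO=\sO_{Z_0,z}$. As in Lemma \ref{lem_coh}, the $\sG_b$ increase with $b$ and satisfy $\sG_b\sG_{b'}\subset\sG_{b+b'}$. Moreover $\sG_{b+pc}=f^p\sG_b$ whenever $f$ generates $\sO(c)$. In particular $\sG_b$ depends only on those $b_j$ with $z\in D_j$, and $\sG_0$ is a ring between $\sO^p$ and $\sO$.

Choose $t_i$ as in Lemma \ref{lem_gen}, and put $t=t_1\cdots t_r$. Let $l\geq0$ and $\nu=l(\varpi_1+\dots+\varpi_r)$, and let $a$ be a section of $L_{p\nu}$ on $X_{\bF_p}$. Then
\[
\frac{a}{t^{pl}}=\Big(\frac{s(\nu)}{t^l}\Big)^p\frac{a}{s(\nu)^p}\in\sG_0,\qquad
\frac{s_i}{t_i}=\Big(\frac{s(\varpi_i)}{t_i}\Big)^p\,\frac{t_i^{p-1}s_i}{s(\varpi_i)^p}\in\sG_{-E_i}.
\]
By the first formula, $\sG_0$ contains the pullback of every regular function on the affine open set $\{t\neq0\}\subset X_{\bF_p}$.

Let $J=\{j:z\in D_j\}$. Let $\Gamma\subset K_0^\times$ be the group generated by the $s_i/t_i$ and by the $p$-th powers of local equations of the $D_j$, $j\in J$. Every $h\in\Gamma$ lies in $\sG_{-\dv h}$. Indeed, this holds for the generators, it is preserved by products, and it passes to inverses because $h^{-1}=h^{p-1}(h^{-1})^p$.

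Taking residues in (b), we see that the divisors of the $s_i/t_i$ span $\bF_p^J$. Hence $\dv\colon\Gamma\to\bZ^J$ is surjective. Choose local equations $y_j\in\Gamma$ of the $D_j$, and write $s_i/t_i$ as a unit $h_i\in\Gamma$ times a monomial in the $y_j$. All the $y_j$ and $h_i$ lie in $\sG_0$. By (b), the forms $dh_i$ and $\varphi^*\Omega_X^1$ generate
\[
\Omega^1_{Z_0}(\log D)/\langle d\log y_j\rangle_{j\in J}\ \cong\ \Omega^1_{Z_0}/\langle dy_j\rangle_{j\in J}.
\]
So the differentials of elements of $\sG_0$ generate $\Omega^1_{Z_0}$ at $z$. The morphism $\Spec\sO\to\Spec\sG_0$ is then finite, radicial and unramified, and hence a closed immersion. Thus $\sG_0=\sO$. Finally, $\sG_b\supset\prod_{j\in J}y_j^{-b_j}\cdot\sG_0=\sO(b)$, which proves \eqref{eq_claim}.
\end{proof}

\begin{lemma}\label{lem_ch}
With $\varepsilon$ as in \eqref{eq_eps}, we have on $S_0$
\[
\ch(\sF_b)=p^d\,e^{b/p}\,\varepsilon\,\Big(1-\frac{1-p^{-2}}{12}\,c_2(\sE)\Big).
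\]
\end{lemma}

\begin{proof}
Let $\psi$ be the automorphism of the rational Chow ring of $Z_0$ that acts by $p^{-i}$ in codimension $i$. Then $F_*=p^d\psi$, and the Grothendieck--Riemann--Roch theorem gives
\[
\ch(F_*\sO_{Z_0}(b))=p^d\,e^{b/p}\,\frac{\psi(\td T_{Z_0})}{\td T_{Z_0}} .
\]
We have $\td T_{Z_0}=\td\sE\cdot\prod_j D_j/(1-e^{-D_j})$. The $j$-th factor contributes
\[
\frac{1-e^{-D_j}}{p(1-e^{-D_j/p})}=\frac1p\sum_{i=0}^{p-1}e^{-iD_j/p}
\]
to the quotient. Since $c_1(\sE)=0$, we have $\td\sE=1+c_2(\sE)/12$ up to codimension two. Pulling back to $S_0$ gives the formula.
\end{proof}

\subsection{The proofs}
We prove Proposition \ref{prop_Bog} and then apply it to the sheaves $\sA_b|_S$.

\begin{proof}[Proof of Proposition \ref{prop_Bog}]
We use Kawamata's covering construction \cite[Theorem 17]{Kaw}. Choose a divisor $M$ such that every $pM-D_j$ is very ample. For $l=1,2$, choose general members $D'_{jl}\in|pM-D_j|$, so that $\sum D_j+\sum D'_{jl}$ is snc. Choose $f_{jl}\in K=k(S)$ with divisor $D_j+D'_{jl}-pM$. Let $\tau\colon S'\to S$ be the normalization of $S$ in $K'=K(f_{jl}^{1/p})$. This is a Galois cover of degree $p^{2m}$.

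At most two branch divisors pass through any point of $S$. The vectors of orders of the $f_{jl}$ along these divisors span the full space over $\bF_p$; at a point of $D_j\cap D'_{j1}$, for instance, one uses $f_{j1}$ and $f_{j2}$. So, \'etale locally, $\tau$ extracts $p$-th roots of local equations of the branch divisors, and $S'$ is smooth.

For $a=(a_{jl})\in\bZ^{2m}$, put
\[
\phi^a=\prod f_{jl}^{a_{jl}/p},\qquad b(a)=(a_{j1}+a_{j2})_j,\qquad
\Theta_a=\sum_{j,l}\big(\lfloor a_{jl}/p\rfloor D'_{jl}-a_{jl}M\big).
\]
Then
\[
\tau_*\sO_{S'}=\bigoplus_{a\bmod p}\phi^a\,\sO_S\big(\Theta_a+\lfloor b(a)/p\rfloor\big).
\]
By \eqref{eq_filt}, the subsheaf $\phi^a\sO_S(\Theta_a)\sA_{b(a)}$ of $Q\otimes_KK'$ depends only on $a$ modulo $p$. The direct sum of these subsheaves is closed under multiplication and contains $\tau_*\sO_{S'}$. So there is a coherent torsion-free $\sO_{S'}$-algebra $\sB$, with generic fibre $Q\otimes_KK'$, such that
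\[
\tau_*\sB=\bigoplus_{a\bmod p}\phi^a\,\sO_S(\Theta_a)\,\sA_{b(a)} .
\]
It is preserved by the Galois group.

We claim that no subsheaf of $\sB$ has positive slope with respect to $\tau^*H$. Otherwise, let $\sM\subset\sB$ be the first step of the Harder--Narasimhan filtration, of slope $\mu>0$. In characteristic zero, $\sM\otimes\sM$ modulo torsion is semistable of slope $2\mu$ \cite[Theorem 3.1.4]{HL}. Since $2\mu>\mu=\mu_{\max}(\sB)$, the multiplication $\sM\otimes\sM\to\sB$ is zero. By uniqueness, $\sM$ is Galois invariant, so its generic fibre descends to a nonzero subspace of $Q$. This subspace has square zero, which contradicts the assumption on $Q$.

We next compute $\ch(\sB)$. By Galois invariance, it equals $\tau^*\gamma$ for a numerical class $\gamma=N+\gamma_1+\gamma_2$ on $S$. Grothendieck--Riemann--Roch and the projection formula give
\begin{equation}\label{eq_GRR}
\ch(\tau_*\sB)=\gamma\cdot\ch(\tau_*\sO_{S'}).
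\end{equation}
Write $\langle\,\cdot\,\rangle$ for the average over $a\in\{0,\dots,p-1\}^{2m}$. Put $aD'=\sum a_{jl}D'_{jl}$ and $\varepsilon'=\langle e^{-aD'/p}\rangle$. For $a$ in this range, $\Theta_a$ is numerically equal to $-(b(a)+aD')/p$. The residues modulo $p$ of the numbers $a_{jl}$ and $b(a)_j$ are uniformly distributed and pairwise independent. On a surface only products of at most two divisors occur, so
\[
p^{-2m}\ch(\tau_*\sO_{S'})=\big\langle e^{\lfloor b(a)/p\rfloor-b(a)/p}\,e^{-aD'/p}\big\rangle=\varepsilon\varepsilon' .
\]
Hence \eqref{eq_GRR} becomes
\begin{equation}\label{eq_avg}
\gamma\,\varepsilon\varepsilon'=\big\langle(N\varepsilon+\Delta_{b(a)}+\eta_{b(a)})\,e^{-aD'/p}\big\rangle .
\end{equation}
Note that $\Delta_b$ and $\eta_b$ depend only on $b$ modulo $p$.

In degree one, \eqref{eq_avg} says that $\gamma_1=\langle\Delta_{b(a)}\rangle$. By the claim, $\gamma_1\cdot H\leq0$, which proves (1). Now suppose that all $\Delta_b$ vanish. Then $\gamma_1=0$ and $\gamma_2=\langle\eta_{b(a)}\rangle$. By the claim, $\sB$ is semistable. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} gives $2N\ch_2(\sB)\leq c_1(\sB)^2=0$. Thus $\gamma_2\leq0$, which proves (2).
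\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
First let $X=G/B$. The coefficients of codimension zero are nonnegative by Kleiman's theorem, and those of odd codimension vanish by \cite[Theorem A]{Kumar}. For codimension two we use the notation of Section \ref{ss_lift}. Put
\[
\kappa=p^d\,\frac{1-p^{-2}}{12}\,c_{u,v}^w .
\]
Let $H$ be a relatively ample divisor on $\sS$. By Lemmas \ref{lem_dom}, \ref{lem_coh} and \ref{lem_surj}, Proposition \ref{prop_Bog} applies to the sheaves $\sA_b|_S$, with $N=p^d$.

Let $L$ be a line bundle on $\sS$. Flatness and Lemma \ref{lem_surj} give
\[
\chi(S,\sA_b\otimes L)=\chi(S_0,\sF_b\otimes L)+\chi(S_0,\sK_b\otimes L).
\]
Chern numbers of bundles on $\sS$ agree on the two fibres. So Riemann--Roch, Lemma \ref{lem_ch} and \eqref{eq_cS} turn this identity into
\begin{equation}\label{eq_sp}
\int_S(\Delta_b+\eta_b+\kappa)\,e^{b/p}\ch(L)\td T_S=\chi(S_0,\sK_b\otimes L).
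\end{equation}
Replacing $L$ by its powers, we find $\Delta_b\cdot L=c_1(\sK_b)\cdot L$.

Since $\sK_b$ is a torsion sheaf, $c_1(\sK_b)$ is its divisorial support, counted with multiplicities. Thus $\Delta_b\cdot H\geq0$, with equality only if $\sK_b$ has finite length. Proposition \ref{prop_Bog}(1) forces equality for every $b$. Since $\sS$ is regular, every line bundle on $S$ extends to $\sS$, and it follows that all $\Delta_b$ vanish. Now \eqref{eq_sp} reads
\[
\eta_b+\kappa=\dim H^0(S_0,\sK_b)\geq0 .
\]
Summing over $b$ and using Proposition \ref{prop_Bog}(2), we obtain $\kappa\geq0$. Hence $c_{u,v}^w\geq0$.

Finally, let $P$ be arbitrary, let $f\colon G/B\to G/P$ be the projection, and let $u,v\in W^P$. The map $f$ restricts to an isomorphism between the Schubert cells indexed by $v$. The preimage of $X^{u\circ}$ is the union of the opposite cells indexed by $u'\in uW_P$. By functoriality, the CSM class of the Richardson cell in $G/P$ is therefore
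\[
\sum_{u'\in uW_P}f_*\,c_{SM}(R^\circ_{u',v}).
\]
Every nonempty $R^\circ_{u',v}$ has dimension at most $\ell(v)-\ell(u)$, and $f_*$ sends each Schubert class to a Schubert class or to zero. So the theorem for $G/P$ follows from the theorem for $G/B$.
\end{proof}

\section{The Euler characteristics}
It remains to deduce Theorem \ref{thm_BMY}. Again $X=G/B$.

\begin{proof}[Proof of Theorem \ref{thm_BMY}]
Write $Y=g_1X^\circ_{v_1}\cap\dots\cap g_nX^\circ_{v_n}$. Let $f\colon\widetilde Y\to X$ be the fibre product over $X$ of the translated resolutions $g_i\theta_{v_i}\colon Z_{v_i}\to X$. By Kleiman's theorem, $\widetilde Y$ is a smooth compactification of $Y$ with snc boundary. Let $\sT$ be its logarithmic tangent bundle, and let $\sT_i$ be the pullback of $T_{Z_{v_i}}(-\log\partial Z_{v_i})$. As in \eqref{eq_seq}, there is an exact sequence
\[
0\to\sT\to\bigoplus_{i=1}^n\sT_i\to f^*T_X^{\oplus(n-1)}\to0 .
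\]
The class $2\ch_2(T_X)$ is the sum of the squares of the positive roots. This polynomial is $W$-invariant, so it vanishes in $H^4(X,\bQ)$. Together with \eqref{eq_can}, this gives
\[
c_1(\sT)=-(n-2)f^*\rho,\qquad \ch_2(\sT)=\sum_i\ch_2(\sT_i).
\]

For $i<j$, the generic pair $(g_iBg_i^{-1},g_jBg_j^{-1})$ is conjugate to $(B,B^-)$. So $R_{ij}=g_iX_{v_i}^\circ\cap g_jX_{v_j}^\circ$ is a translate of a Richardson cell, and $\widetilde Y$ maps to its compactification from Section \ref{ss_res}. Let $\sE_{ij}$ be the pullback to $\widetilde Y$ of the logarithmic tangent bundle of that compactification. By \eqref{eq_seq}, $c_2(\sE_{ij})=-\ch_2(\sT_i)-\ch_2(\sT_j)$. Therefore
\begin{equation}\label{eq_sum}
c_2(\sT)-\frac{(n-2)^2}{2}f^*\rho^2=-\ch_2(\sT)=\frac1{n-1}\sum_{i<j}c_2(\sE_{ij}).
\end{equation}

By transversality, $f_*(c_2(\sE_{ij})\cap[\widetilde Y])$ is the product of $\prod_{l\neq i,j}[X_{v_l}]$ with the component of $c_{SM}(R_{ij})$ of dimension $\dim R_{ij}-2$. By Theorem \ref{thm_main} and the positivity of the ordinary Schubert structure constants, it is a nonnegative combination of Schubert classes. Since $c_{SM}(Y)=f_*(c(\sT)\cap[\widetilde Y])$, pushing \eqref{eq_sum} forward proves the first assertion. For $d=2$, taking degrees gives \eqref{eq_BMY}.
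\end{proof}

\begin{ex}\label{ex_sharp}
Let $G=SL_2\times SL_2$, and intersect three generic translates of the open cell in $\bP^1\times\bP^1$. Then $Y$ is a product of two projective lines, each with three points removed. Here $\chi(Y)=1$ and $\int\rho^2=2$, so equality holds in \eqref{eq_BMY}.
\end{ex}

\end{document}
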